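\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\G{{\Gamma}}

\begin{document}

\title[Powers of edge ideals of depth one]{An elementary approach to powers of edge ideals of depth one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a connected graph in a polynomial ring $R$. Hien, Lam and Trung characterized the graphs with $\depth R/I^{(t)} = 1$ for some $t$ and proved that this condition is persistent. For non-bipartite graphs they showed that $\depth R/I = 1$ forces $\depth R/I^2 = 0$ and that $\depth R/I^2 = 1$ forces $\depth R/I^5 = 0$. We deduce these theorems from an elementary test for depth one, using neither degree complexes nor ear decompositions. The same test shows that $\depth R/I^t = 1$ implies $\depth R/I^{t+1} \le 1$. An example shows that the passage from depth 1 to depth 0 can take arbitrarily many steps.
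\end{abstract}

\maketitle

\section*{Introduction}

Let $R = k[x_1,\dots,x_n]$ be a polynomial ring over a field and $\mm = (x_1,\dots,x_n)$. A simple graph $\G$ on $V = \{1,\dots,n\}$ determines the {\em edge ideal}
$$I := \big(x_ix_j \mid \{i,j\} \in \G\big),$$
whose symbolic powers are denoted by $I^{(t)}$.

For a connected non-bipartite graph, the function $\depth R/I^t$ reaches 0 by a result of Chen, Morey and Sung \cite{CMS}, and it never leaves 0 by a result of Mart\'inez-Bernal, Morey and Villarreal \cite{MMV}. For a connected bipartite graph, T.N. Trung \cite{TNT} proved the same statements with 1 in place of 0. Hien, Lam and Trung \cite{HLT} then took up two problems on the value 1 in general:
\begin{itemize}
\item Which graphs have an ordinary or symbolic power of depth one?
\item What does such a power say about the later powers?
\end{itemize}
Their main results are the following theorems, numbered as they appear below. We write $\G_U$ for the subgraph induced on $U \subseteq V$.
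\medskip

\noindent{\bf Theorems \ref{symbolic} and \ref{persistence}}.
Let $\G$ be connected. Some symbolic power satisfies $\depth R/I^{(t)} = 1$ if and only if there are disjoint maximal independent sets $F,G$ for which $\G_{F\cup G}$ is connected, and then every $t \ge |F|+|G|$ will do. Furthermore, $\depth R/I^{(t)} = 1$ implies $\depth R/I^{(t+1)} = 1$.
\medskip

\noindent{\bf Theorems \ref{first} and \ref{second}}.
Let $\G$ be connected and non-bipartite. Then $\depth R/I = 1$ implies $\depth R/I^2 = 0$, and $\depth R/I^2 = 1$ implies $\depth R/I^5 = 0$.
\medskip

The proofs in \cite{HLT} rest on four earlier results: Takayama's description of local cohomology by degree complexes \cite{Ta}, the construction of disconnected degree complexes for bipartite graphs \cite{TNT}, the Terai--Trung criterion for $\depth R/I^2 \le 1$ \cite{TT}, and the Lam--Trung criterion for depth zero by ear decompositions \cite{LT}. More general results have appeared since. Wang and Lu \cite{WL} found a formula for $\depth R/I^t$ and proved that it is non-increasing. Namiq \cite{Na} refined the symbolic criterion, and Kong \cite{Ko} proved the persistence of $H^1_\mm(R/I^t) \neq 0$. These papers also work with degree complexes, together with the theory of $T$-joins or the Gallai--Edmonds decomposition.

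Our proofs of the above theorems need none of this. They use only the textbook properties of depth recalled in Section 1. The point is to detect depth one by $\Ext^1_R(k,-)$ instead of local cohomology. For a monomial ideal $Q$, this leads to a condition on the products of a monomial with one or two variables, which we call a splitting of $Q$. A spanning tree gives a splitting of $I^t$ and $I^{(t)}$ at once. The square is handled by writing $I^{(2)}/I^2$ as a direct sum over the triangles of $\G$, and depth zero is shown by an explicit socle monomial. From \cite{HLT} we keep three combinatorial ideas: the exchange along a component in Theorem \ref{symbolic}, the multiplication by an edge in Section 3, and the small dominating sets in Section 4.

The method also yields the two theorems of \cite{HLT} on $H^1_\mm(R/I^t) \neq 0$, with the same bounds (Theorems \ref{nondominating} and \ref{dominating}). In addition it gives a short proof that $\depth R/I^t = 1$ implies $\depth R/I^{t+1} \le 1$ (Theorem \ref{ordinary}), which was obtained under an extra hypothesis in \cite{HLT} and in general in \cite{WL}.

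One theorem announced in the introduction of \cite{HLT} is not reproved, because it is false as stated. This is \cite[Theorem 4.8]{HLT}, on reaching depth zero within three steps; see Example \ref{counter}. All references to \cite{HLT} are to the arXiv version, which we have not compared with the journal version.

Section 1 contains the tests for depth one and depth zero. Sections 2, 3 and 4 treat existence, persistence and decrease, respectively. Throughout, $n \ge 2$ and $t \ge 1$. Isolated vertices are allowed.

\section{Preliminaries}

For $U \subseteq V$ put $x_U := \prod_{i \in U}x_i$ and $P_U := (x_i \mid i \notin U)$, and let $N[U]$ consist of $U$ and its neighbors. We omit braces around a single vertex and write $N(v)$ for the set of neighbors of $v$. The set $U$ is {\em dominating} if $N[U] = V$, and {\em connected} if $\G_U$ is connected. Cycles are identified with their vertex sets, and edges with the corresponding monomials.

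For a monomial $f$, let $d_U(f)$ be its degree in the variables $x_i$, $i \notin U$. The ideal $I^{(t)}$ is the intersection of the ideals $P_F^t$ over the maximal independent sets $F$. Hence $\depth R/I^{(t)} > 0$, and
$$f \in I^{(t)} \iff d_F(f) \ge t \text{ for every independent set } F.$$

We use three standard facts on finitely generated graded modules \cite[Section 1.2]{BH}. The depth of $M$ is the least $i$ with $\Ext^i_R(k,M) \neq 0$. It is at most $\dim R/P$ for each associated prime $P$ of $M$. It is at least $\min\{\depth L, \depth M/L\}$ for each graded submodule $L$.

A {\em splitting} of a monomial ideal $Q$ is a triple $(f,A,B)$, where $f$ is a monomial and $V = A \sqcup B$, such that
\begin{itemize}
\item $x_ax_bf \in Q$ for all $a \in A$ and $b \in B$,
\item $x_af \notin Q$ for some $a \in A$, and $x_bf \notin Q$ for some $b \in B$.
\end{itemize}
The following test is the counterpart for $\Ext^1$ of \cite[Proposition 1.6]{TT}. Its proof is a small case of the usual multigraded Koszul computation; compare \cite[Theorem 1.34]{MS}.

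\begin{Lemma}\label{test}
Let $Q \neq R$ be a monomial ideal with $\depth R/Q > 0$. Then $\depth R/Q = 1$ if and only if $Q$ has a splitting or $Q : f = P_v$ for some monomial $f$ and vertex $v$.
\end{Lemma}

\begin{proof}
By the sequence $0 \to \mm \to R \to k \to 0$, the depth is 1 exactly when some homomorphism $\varphi\colon \mm \to R/Q$ is not the multiplication by an element of $R/Q$. We may take $\varphi$ homogeneous for the $\ZZ^n$-grading. To give $\varphi$ is to give elements $\varphi(x_i)$ with $x_j\varphi(x_i) = x_i\varphi(x_j)$ for all $i,j$.

If $Q : f = P_v$, the depth is at most $\dim R/P_v = 1$. If $(f,A,B)$ is a splitting, define $\varphi(x_a) = x_af$ on $A$ and $\varphi(x_b) = 0$ on $B$. Were $\varphi$ a multiplication, it would be the one by $cf$ for some $c \in k$. But $A$ forces $c = 1$ and $B$ forces $c = 0$.

Conversely, let $\varphi$ have degree $\alpha \in \ZZ^n$ and not be a multiplication. If some $\alpha_v < 0$, then $\varphi(x_j) = 0$ for $j \neq v$ by degree. So $\varphi(x_v)$ is a non-zero scalar multiple of a monomial $f \notin Q$ with $P_v \subseteq Q : f$. As the depth is positive, $Q : f$ contains no power of $x_v$ and hence equals $P_v$.

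If $\alpha \ge 0$, put $f = x^\alpha$ and write $\varphi(x_i) = c_ix_if$ with $c_i \in k$. Since $\varphi$ is not a multiplication, there are $a,b$ with $x_af, x_bf \notin Q$ and $c_a \neq c_b$. Let $A = \{i \mid c_i = c_a\}$. The relations $(c_i-c_j)x_ix_jf \in Q$ show that $(f,A,V \setminus A)$ is a splitting.
\end{proof}

For symbolic powers the test takes the following form.

\begin{Lemma}\label{sides}
If $\depth R/I^{(t)} = 1$, there are a splitting $(f,A,B)$ of $I^{(t)}$ and maximal independent sets $F \subseteq A$, $G \subseteq B$ such that \par
{\rm (1)} $d_F(f) < t$ and $d_G(f) < t$, \par
{\rm (2)} $d_H(f) \ge t$ for every independent set $H$ that meets both $A$ and $B$.
\end{Lemma}

\begin{proof}
If $P_v$ is an associated prime of $I^{(t)}$, then $\{v\}$ is a maximal independent set, and $((x_ux_v)^{t-1},\{v\},V \setminus \{v\})$ is a splitting for any $u \neq v$. So Lemma \ref{test} gives a splitting $(f,A,B)$ in either case.

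Choose $a \in A$ and a maximal independent set $F$ with $d_F(x_af) < t$. A vertex $b \in F \cap B$ would give $d_F(x_ax_bf) < t$, so $F \subseteq A$. We find $G$ in the same way. Finally, for $a \in H \cap A$ and $b \in H \cap B$ we have $d_H(f) = d_H(x_ax_bf) \ge t$.
\end{proof}

For depth zero we only need a construction that goes back to \cite{CMS}.

\begin{Lemma}\label{socle}
Let $U$ be a connected set containing a cycle $C$ of length $2r+1$, and let $t \ge |U|-r$. There is a monomial $f$ of degree $2t-1$ with support $U$ such that $x_if \in I^t$ for all $i \in N[U]$. In particular, $\depth R/I^t = 0$ if $U$ is dominating.
\end{Lemma}

\begin{proof}
Call a monomial $f$ of degree $2s-1 \ge 3$ {\em critical} if its support $S$ is connected and $f/x_j \in I^{s-1}$ for all $j \in S$. Each $i \in N[S]$ then has a neighbor $j \in S$, whence $x_if = (x_ix_j)(f/x_j) \in I^s$. For such an edge, $x_ix_jf$ is again critical: dividing it by $x_l$ with $l \in S$ leaves $x_ix_j(f/x_l) \in I^s$, and dividing it by $x_i$ leaves $x_jf \in I^s$.

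Now $x_C$ is critical with $s = r+1$. Adjoining the other vertices of $U$ one at a time, we reach $s = |U|-r$. Multiplying by further edges of $C$, we reach $s = t$. If $U$ is dominating, then $\mm f \subseteq I^t$, while $f \notin I^t$ by degree.
\end{proof}

\section{Existence of a power with non-vanishing $H^1_\mm$}

Let $\widetilde{I^t} := I^t : \mm^\infty$. This monomial ideal lies between $I^t$ and $I^{(t)}$, its quotient ring has positive depth, and $\widetilde{I^t}/I^t$ has finite length. Thus $H^1_\mm(R/I^t) \neq 0$ if and only if $\depth R/\widetilde{I^t} = 1$.

\begin{Theorem}\label{nondominating} \cite[Theorem 2.1]{HLT}
Let $v$ be a vertex such that $V' := V \setminus N[v]$ is connected and contains a cycle $C$ of length $2r+1$. Then $H^1_\mm(R/I^t) \neq 0$ for $t \ge r+1$ if $V' = C$, and for $t \ge |V'|-r-1$ if $V' \neq C$.
\end{Theorem}

\begin{proof}
In the first case let $U = C$. In the second, enlarge $C$ to a connected set $U \subset V'$ which misses just one vertex of $V'$. In both cases $V' \subseteq N[U]$ and $t \ge |U|-r$. Take $f$ from Lemma \ref{socle}. Then $x_if \in I^t$ for $i \in V'$, and $x_ix_vf \in I^t$ for $i \in N(v)$ because $f \in I^{t-1}$. No monomial $x_v^mf$ lies in $I^t$, since $\deg f < 2t$ and $v$ has no neighbor in $U$. Hence $I^t : x_vf = P_v$. Saturating gives $\widetilde{I^t} : x_vf = P_v$, and Lemma \ref{test} applies.
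\end{proof}

In the next proof, the use of a product of edges of a bipartite subgraph is in the spirit of \cite{TNT, MTV}. The regrouping of edges along a path is Banerjee's even-connection \cite{Ba}.

\begin{Theorem}\label{symbolic} {\rm (cf. \cite[Theorem 2.4]{HLT})}
The following conditions are equivalent: \par
{\rm (1)} $\depth R/I^{(t)} = 1$ for some $t$. \par
{\rm (2)} There are disjoint maximal independent sets $F,G$ with $F \cup G$ connected. \par
\noindent If they hold, then $\depth R/I^{(t)} = 1$ and $H^1_\mm(R/I^t) \neq 0$ for all $t \ge |F|+|G|$.
\end{Theorem}

\begin{proof}
Assume (1) and take $f,A,B,F,G$ from Lemma \ref{sides}. By maximality, each component $K$ of $\G_{F \cup G}$ meets both $F$ and $G$. If $K \neq F \cup G$, the independent sets
$$F' = (F \setminus K) \cup (G \cap K), \qquad G' = (G \setminus K) \cup (F \cap K)$$
both meet $A$ and $B$. As they partition $F \cup G$, we get the contradiction
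$$2t \le d_{F'}(f)+d_{G'}(f) = d_F(f)+d_G(f) < 2t.$$

Assume (2) and let $t \ge |F|+|G|$. Choose a spanning tree $T$ of $\G_{F \cup G}$ and a product $f$ of $t-1$ edges of $T$ in which every edge of $T$ occurs. Any $a \in F$ and $b \notin F$ are joined by a path $a = v_0,v_1,\dots,v_{2m+1} = b$ whose edges, except possibly the last, lie in $T$. (If $b \notin G$, go through $T$ to a neighbor of $b$ in $F$.) Replacing the $m$ factors $x_{v_1}x_{v_2},\dots,x_{v_{2m-1}}x_{v_{2m}}$ of $f$ by the other $m+1$ edges of the path shows that $x_ax_bf \in I^t$.

On the other hand, $d_F(x_af) = d_G(x_bf) = t-1$ for $a \in F$ and $b \in G$. Therefore $(f,F,V \setminus F)$ is a splitting of every monomial ideal between $I^t$ and $I^{(t)}$. Apply Lemma \ref{test} to $I^{(t)}$ and to $\widetilde{I^t}$.
\end{proof}

\begin{Theorem}\label{dominating} \cite[Theorem 2.6]{HLT}
Suppose that every odd cycle of $\G$ is dominating. Then $H^1_\mm(R/I^t) \neq 0$ for some $t$ if and only if condition {\rm (2)} of Theorem \ref{symbolic} holds, and then every $t \ge |F|+|G|$ will do.
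\end{Theorem}

\begin{proof}
By Theorem \ref{symbolic} it suffices to show $I^{(t)} \subseteq \widetilde{I^t}$. Fix a monomial $f \in I^{(t)}$ and a vertex $v$. The graph induced on $V' = V \setminus N[v]$ is bipartite, so the ordinary and symbolic powers of its edge ideal $J$ agree \cite[Theorem 5.9]{SVV}. Let $f'$ be the part of $f$ in the variables of $V'$, and $d$ the degree of $f$ in the variables of $N(v)$. Every independent set $H \subseteq V'$ satisfies $d+d_H(f') = d_{H \cup \{v\}}(f) \ge t$. So either $d \ge t$ or $f' \in J^{t-d}$, and in both cases $x_v^df \in I^t$.
\end{proof}

\section{Persistence of depth at most one}

\begin{Theorem}\label{persistence} \cite[Theorem 3.5]{HLT}
The condition $\depth R/I^{(t)} = 1$ implies $\depth R/I^{(t+1)} = 1$.
\end{Theorem}

\begin{proof}
Take $f,A,B,F,G$ from Lemma \ref{sides}. By maximality there are adjacent vertices $u \in F$ and $v \in G$. Put $g = x_ux_vf$. Then $x_ax_bg \in I\cdot I^{(t)} \subseteq I^{(t+1)}$ for $a \in A$, $b \in B$, whereas $d_F(x_ug) \le t$ and $d_G(x_vg) \le t$. So $(g,A,B)$ is a splitting of $I^{(t+1)}$.
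\end{proof}

For ordinary powers the same idea works once a suitable edge is found. Its existence is assumed in \cite[Proposition 3.2]{HLT}. We find it by Berge's theorem \cite{Be}: a matching $M$ is not of maximum size if and only if there is an {\em augmenting path}, that is, a path between two uncovered vertices whose edges lie alternately outside and inside $M$. The result is a special case of \cite[Corollary 1.2]{WL} and is not needed in Section 4.

\begin{Theorem}\label{ordinary}
Let $\G$ be connected. If $\depth R/I^t = 1$, then $\depth R/I^{t+1} \le 1$.
\end{Theorem}

\begin{proof}
We may assume $\depth R/I^{t+1} > 0$ and use Lemma \ref{test} for both powers. Note that $I^{s+1} : x_i \subseteq I^s$ for all $i$ and $s$. If $I^t : f = P_v$ and $u \in N(v)$, then
$$P_v \subseteq I^{t+1} : x_ux_vf \subseteq I^t : x_vf = P_v,$$
and we are done. So let $(f,A,B)$ be a splitting of $I^t$ and put $W = \{i \mid x_if \notin I^t\}$.

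It suffices to find adjacent vertices $u \in A \cap W$ and $v \in B \cap W$. Indeed, since $\depth R/I^t > 0$, we have $x_ax_uf \notin I^t$ for some vertex $a$, necessarily in $A$. Then $x_ax_ux_vf \notin I^{t+1}$. The same argument applies to $B$, so $(x_ux_vf,A,B)$ is a splitting of $I^{t+1}$.

If $f \notin I^{t-1}$, then $W = V$, and $u,v$ exist because $\G$ is connected. Let $f \in I^{t-1}$. For a monomial $g$, let $\G(g)$ have one copy of the vertex $i$ for each factor $x_i$ of $g$, with copies of adjacent vertices adjacent. Thus $g \in I^s$ exactly when $\G(g)$ has a matching of size $s$. Fix a matching $M$ of size $t-1$ in $\G(f)$ and vertices $a \in A \cap W$, $b \in B \cap W$. There is an augmenting path $P$ in $\G(x_ax_bf)$, but none in $\G(x_af)$ or $\G(x_bf)$. Hence the ends of $P$ are the new copies of $a$ and $b$. We claim that $P$ consists of copies of vertices of $W$. One of its edges then gives $u,v$.

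Suppose that an inner vertex $c$ of $P$ is a copy of $i \notin W$. In $\G(x_if)$ there is an augmenting path from an uncovered vertex $z$ of $\G(f)$ to the new copy of $i$. Note that $z \notin P$. Redirect the last edge of this path to $c$, and follow it from $z$ until it first meets $P$, say at $y$. The $M$-partner of $y$ lies on $P$, so we arrive at $y$ by an edge outside $M$. Continuing along $P$ through that partner gives an augmenting path in $\G(x_af)$ or $\G(x_bf)$, a contradiction.
\end{proof}

\section{Decrease from depth one to depth zero}

We call $\G$ a {\em join} if $V$ is the disjoint union of two non-empty sets, its sides, with all edges between them present. Every edge between the sides is then dominating. The following known facts (see \cite[Proposition 4.1]{HLT} and \cite[Theorem 3.2]{RTY}) come from a degree count.

\begin{Lemma}\label{small}
If $\depth R/I = 1$, then $\G$ is a join. If $\depth R/I^{(2)} = 1$, then $\G$ has a dominating edge.
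\end{Lemma}

\begin{proof}
Apply Lemma \ref{sides} with $t = 1$ or $t = 2$. Since $F \cap G = \emptyset$, we have $\deg f \le d_F(f)+d_G(f) \le 2t-2$. If $\deg f < t$, no independent set meets both $A$ and $B$, so $\G$ is a join. Otherwise $t = 2$ and $f = x_ux_v$ with $u \in F$, $v \in G$. For $b \in B$ we have $d_{\{u,b\}}(f) < 2$, so $u$ is adjacent to $b$. Likewise $v$ is adjacent to all of $A$. Hence $\{u,v\}$ is a dominating edge.
\end{proof}

\begin{Theorem}\label{first} \cite[Theorem 4.2]{HLT}
For a non-bipartite graph, $\depth R/I = 1$ implies $\depth R/I^2 = 0$.
\end{Theorem}

\begin{proof}
The graph is a join, and one of its sides contains an edge. With a vertex of the other side this edge forms a dominating triangle. Apply Lemma \ref{socle}.
\end{proof}

It is well known that $I^{(2)}$ is generated by $I^2$ and the triangles. We include the proof, since it also gives the module structure that we need.

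\begin{Lemma}\label{triangles}
We have $I^{(2)}/I^2 \cong \bigoplus_C R/\big(I+(x_i \mid i \in N[C])\big)$, where $C$ runs over the triangles of $\G$.
\end{Lemma}

\begin{proof}
Clearly $x_C \in I^{(2)}$. Let $f \in I \setminus I^2$ be a monomial divisible by no $x_C$. The edges dividing $f$ meet pairwise and form no triangle, so they form a star. As $f \notin I^2$, the star has a center $u$ whose exponent in $f$ is 1. The rest of the support of $f$ is an independent set $H$ with $d_H(f) = 1$, so $f \notin I^{(2)}$. Thus the monomials $x_C$ generate $I^{(2)}/I^2$.

Next, $I^2 : x_C = I+(x_i \mid i \in N[C])$. Indeed, $x_C \in I$, and $x_ix_C$ is a product of two edges for $i \in N[C]$. If a monomial $g \notin I$ involves no vertex of $N[C]$, every edge dividing $x_Cg$ lies in $C$, so $x_Cg \notin I^2$.

Finally, a monomial divisible by two different triangles lies in $I^2$, by this formula. So the sum is direct.
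\end{proof}

\begin{Theorem}\label{second} \cite[Theorem 4.4]{HLT}
For a connected non-bipartite graph, $\depth R/I^2 = 1$ implies $\depth R/I^5 = 0$.
\end{Theorem}

\begin{proof}
By Lemma \ref{socle} it suffices to find a connected dominating set $U$ with $|U| \le 6$ that contains a triangle. At least one of the modules $R/I^{(2)}$ and $I^{(2)}/I^2$ has depth at most 1.

If the first does, Lemma \ref{small} gives an edge $\{u,v\}$ with $V = N(u) \cup N(v)$. As $\G$ is not bipartite, $N(u)$ or $N(v)$ contains an edge $\{i,j\}$. Take $U = \{u,v,i,j\}$.

If the second does, Lemma \ref{triangles} gives a triangle $C$ such that the quotient by the edge ideal of $\G_{V'}$, where $V' = V \setminus N[C]$, has depth at most 1. If $V' = \emptyset$, take $U = C$. Otherwise some $w \in N[C]$ is adjacent to some $a \in V'$, since $\G$ is connected. If $V' = \{a\}$, take $U = C \cup \{w\}$. If $|V'| \ge 2$, then $\G_{V'}$ is a join by Lemma \ref{small}. Choose $b$ on the side opposite to $a$ and take $U = C \cup \{w,a,b\}$.
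\end{proof}

For a connected non-bipartite graph, \cite[Theorem 4.8]{HLT} asserts that $\depth R/I^{t+3} = 0$ whenever some $P_v$ is an associated prime of $I^t$. (This hypothesis is written there as $\depth R_v/I_v^t = 0$.) The same conclusion is conjectured in \cite[Conjecture 4.9]{HLT} whenever $\depth R/I^t = 1$. Both statements fail, even with 3 replaced by any constant. Graphs similar to the following ones are used in \cite{Ko} for another purpose.

\begin{Example}\label{counter}
Take $s \ge 1$ disjoint triangles $C_1,\dots,C_s$ and join a new vertex $u$ to one vertex of each. Attach a leaf to each of these $3s+1$ vertices, and let $v$ be the leaf at $u$. Put $f = x_{C_1}\cdots x_{C_s}$. Every vertex other than $v$ lies in some $N[C_j]$, and $v$ lies in none. Hence $I^{s+1} : f = P_v$.

We claim that $\depth R/I^t > 0$ for $t \le 2s$. Let $g \notin I^t$ be a monomial with $\mm g \subseteq I^t$. If $l$ is the leaf at $w$, then $x_lg \in I^t$ forces $g \in x_wI^{t-1}$. So $g$ is divisible by every $x_{C_j}$, and also by $x_ue_1\cdots e_{t-1}$ for some edges $e_i$. Suppose that at most one of the factors $e_i$ meets $C_j$. Discard it, if there is one, and add the two edges whose product is $x_ux_{C_j}$. This gives a product of at least $t$ edges dividing $g$, which is impossible. Thus each triangle meets at least two of the factors. No edge meets two triangles, so $t-1 \ge 2s$, proving the claim.

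It follows that $\depth R/I^{s+1} = 1$ and $\depth R/I^{2s} > 0$. For $s = 4$, the prime $P_v$ is associated to $I^5$ and $\depth R/I^5 = 1$, but $\depth R/I^8 \neq 0$.
\end{Example}

\begin{Remark}
The step that fails in \cite{HLT} is Lemma 1.4 there, in the case where the added vertex joins different components. The bound $t+3$ does hold if $\G$ is connected and $t$ is one of the exponents in Theorem \ref{nondominating}. The set $U$ in that proof satisfies $V = N[U] \cup N[v]$. A shortest path from $U$ to $v$ therefore adds at most three vertices and makes $U$ dominating, and Lemma \ref{socle} gives $\depth R/I^{t+3} = 0$.
\end{Remark}

\end{document}
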